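\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}{Construction}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\sat}{sat}

\title{A Short Proof for Triangle Saturation\\ in Multipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spanning subgraph of a host graph is \emph{$K_3$-saturated} if it is triangle-free and no further edge of the host can be added without creating a triangle. Let $\sat(K_3,K_k^n)$ be the least number of edges in such a subgraph of the complete $k$-partite graph with parts of size $n$. Ferrara, Jacobson, Pfender and Wenger determined this number, and the graphs attaining it, for all $k\ge3$ and $n\ge100$.

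We give a short, self-contained proof of their theorem in the same range, including the description of the extremal graphs. A greedy process, analyzed by a random two-coloring, shows that a minimum saturated subgraph has vertices of degree $2$ in two different parts. Two such vertices lead to an exact formula for the number of edges, from which both extremal graphs can be read off.
\end{abstract}

\section{Introduction}

We consider finite simple graphs. As usual, $N(v)$ is the set of neighbors of a vertex $v$, $N[v]=N(v)\cup\{v\}$, and $d(v)=|N(v)|$. For a set $R$ of vertices we put $d_R(v)=|N(v)\cap R|$, and $E(R)$ is the set of edges with both ends in $R$. The complete $k$-partite graph $K_k^n$ has parts $V_1,\ldots,V_k$, each of size $n$, where $k\ge3$ and $n\ge2$.

A spanning subgraph $G$ of a host graph $H$ is \emph{$K_t$-saturated} if it is a maximal $K_t$-free subgraph of $H$, and $\sat(K_t,H)$ is the least size of such a subgraph. When $H$ is complete multipartite, $G$ is $K_3$-saturated exactly when it is triangle-free and
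\begin{center}
\emph{any two nonadjacent vertices in different parts have a common neighbor.}
\end{center}
The subject goes back to Erd\H{o}s, Hajnal and Moon~\cite{EHM}, who solved the problem for complete hosts; see~\cite{Survey} for a survey.

Ferrara, Jacobson, Pfender and Wenger~\cite{FJPW} determined $\sat(K_3,K_k^n)$ for $n\ge100$. For minimum degree at least $3$, their proof builds a special independent set, refines it through four claims, and ends with an optimization in two variables. For minimum degree $2$ it has three further cases, the last settled by discharging. Later, Gir\~ao, Kittipassorn and Popielarz~\cite{GKP} studied $\sat(K_t,K_k^n)$ for all $t$. For triangles their method gives $3(k-1)n+o(n)$ with $k$ fixed, but not the exact value. We know of no other proof of the exact result.

In this paper we deduce the theorem of~\cite{FJPW} from one inequality that holds whatever the minimum degree (Lemma~\ref{count}) and one direct edge count (Lemma~\ref{two}). No outside result is used.

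The inequality is modeled on work for complete hosts. There Duffus and Hanson~\cite{DH} proved that a $K_3$-saturated graph with $m\ge10$ vertices and minimum degree $3$ has at least $3m-15$ edges, and Day~\cite{Day} proved a bound $\delta m-O_\delta(1)$ for every minimum degree $\delta$. From Day we take the idea of growing a set by bootstrap percolation until every vertex outside it accounts for enough edges; a similar edge count appears in~\cite{FJPW}. The closest argument to ours is that of Calbet~\cite{Calbet}, who absorbs neighborhoods of low-degree vertices one at a time, selects in each a new vertex with fewest neighbors in the current set, and bounds the total loss by a version of Bollob\'as's Two Families Theorem. Our process follows his. What we add is to treat the part containing a vertex as one more neighbor, and to replace the Two Families Theorem by a few lines that give a small explicit constant. The random coloring in those lines is adapted from the standard proof of Tuza's set-pair inequality~\cite{Tuza}. Finally, sorting vertices by their adjacency to the neighbors of a vertex of degree $2$ comes from~\cite{FJPW}, and comparing two such vertices in different parts is also done in~\cite{GKP}.

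\section{$K_3$-saturated subgraphs of $K_k^n$}

We begin with the two constructions of~\cite{FJPW}. Fix $a\in V_1$, $b\in V_2$ and $c\in V_3$. Different choices of the vertices and parts give copies of the same graphs, which we do not distinguish.

\begin{construction}\label{con1}
The graph $G_1$ has all edges between $V_1$ and $V_2$ except $ab$, and all edges between $\{a,b\}$ and $V_3\cup\cdots\cup V_k$.
\end{construction}

\begin{construction}\label{con2}
The graph $G_2$ consists of the edges of $K_k^n$ with exactly one end in $\{a,b,c\}$.
\end{construction}

\begin{lemma}\label{upper}
Both $G_1$ and $G_2$ are $K_3$-saturated subgraphs of $K_k^n$, with
\[
|E(G_1)|=2kn+n^2-4n-1\qquad\text{and}\qquad |E(G_2)|=3kn-3n-6.
\]
\end{lemma}

\begin{proof}
The sizes are $n^2-1+2(k-2)n$ and $3((k-1)n-2)$. In $G_1$, every vertex outside $V_1\cup V_2$ has the independent neighborhood $\{a,b\}$, so there is no triangle. A missing edge other than $ab$ has an end outside $V_1\cup V_2$, and its ends are both adjacent to $a$ or both adjacent to $b$. The vertices $a$ and $b$ have common neighbors in $V_3$. The graph $G_2$ is bipartite. Each vertex outside $\{a,b,c\}$ is adjacent to at least two of $a,b,c$, so any two such vertices have a common neighbor, as do any two of $a,b,c$.
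\end{proof}

\begin{theorem}[Ferrara, Jacobson, Pfender and Wenger~\cite{FJPW}]\label{main}
For all $k\ge3$ and $n\ge100$,
\[
\sat(K_3,K_k^n)=\min\{2kn+n^2-4n-1,\ 3kn-3n-6\},
\]
and every $K_3$-saturated subgraph of $K_k^n$ of this size is $G_1$ or $G_2$.
\end{theorem}

(In the arXiv version of~\cite{FJPW} the term $-4n$ is misprinted as $-4k$ in the theorem; the lemmas there have $-4n$.)

The proof has two steps. We first show that a saturated graph with few edges has many vertices of degree less than $3$, and then examine two such vertices.

\begin{lemma}\label{count}
If $G$ is a $K_3$-saturated subgraph of a complete multipartite graph, then
\[
|E(G)|\ge\sum_{v\in V(G)}\min\{3,d(v)\}-200.
\]
\end{lemma}

\begin{proof}
Put $h(v)=\min\{3,d(v)\}$ and $f(R)=\sum_{v\in R}h(v)-|E(R)|$. We must show that $f(V(G))\le200$. Start with $R=\emptyset$ and apply the following rules for as long as possible.
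\begin{enumerate}
\item[(A)] If some $v\notin R$ has $d_R(v)\ge h(v)$, add $v$ to $R$.
\item[(B)] If (A) does not apply and some $v\notin R$ has $d(v)+d_R(v)\le5$, add $N[v]$ to $R$.
\end{enumerate}
When the process stops, the number of edges not in $E(R)$ is
\[
\tfrac12\sum_{v\notin R}\bigl(d(v)+d_R(v)\bigr)\ge3|V(G)\setminus R|,
\]
so $f(V(G))\le f(R)$. Rule (A) never increases $f(R)$. It therefore suffices to show that $\sum_j\kappa_j\le200$, where $\kappa_j$ is the increase in $f(R)$ at the $j$th use of (B).

Let $v_j$ be the vertex chosen at that step, let $R_j$ be the set $R$ just before it, and let $P_j=N(v_j)\setminus R_j$. The sets $P_j$ are pairwise disjoint. Since (A) does not apply, every vertex outside $R_j$ has at most two neighbors in $R_j$ and at least one neighbor outside $R_j$. Choose $x_j\in P_j$ with the fewest neighbors in $R_j$, and put
\[
r_j=d_{R_j}(v_j),\qquad s_j=d_{R_j}(x_j),\qquad\text{so that } r_j,s_j\in\{0,1,2\}.
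\]

\begin{claim}\label{cost}
$\kappa_j\le20\cdot2^{-r_j-s_j}$.
\end{claim}

Write $r=r_j$ and $s=s_j$. Adding $v_j$ to $R_j$ brings $r$ new edges. After that, each vertex of $P_j$ brings at least $s+1$ new edges. Since $|P_j|=d(v_j)-r\le5-2r$, we get
\[
\kappa_j\le(3-r)+(5-2r)(2-s).
\]
Multiplied by $2^{r+s}$, the right side takes the following values, which proves the claim.
\[
\begin{array}{c|ccc}
 & s=0 & s=1 & s=2\\ \hline
r=0 & 13 & 16 & 12\\
r=1 & 16 & 20 & 16\\
r=2 & 12 & 16 & 16
\end{array}
\]

Now give each part a label, regarded as a new element that is not a vertex, and let $\pi(v)$ be the label of the part containing $v$. Define
\[
A_j=(N(v_j)\cap R_j)\cup\{\pi(v_j)\},\qquad
B_j=(N(x_j)\cap R_j)\cup\{\pi(x_j)\}.
\]
These two sets are disjoint, since the adjacent vertices $v_j$ and $x_j$ lie in different parts and have no common neighbor. Color all vertices and labels red or blue, independently and uniformly at random. Let $\mathcal E_j$ be the event that one of $A_j,B_j$ is entirely red and the other entirely blue. Then $\Pr(\mathcal E_j)=2^{-r_j-s_j-1}$, so Claim~\ref{cost} says that $\kappa_j\le40\Pr(\mathcal E_j)$.

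\begin{claim}\label{five}
In every coloring, at most five of the events $\mathcal E_j$ occur.
\end{claim}

Let $\mathcal E_j$ be the last event that occurs, and suppose that $\mathcal E_i$ also occurs, where $i<j$. As $A_i$ is monochromatic, it is disjoint from $A_j$ or from $B_j$. Let $y=v_j$ in the first case and $y=x_j$ otherwise. Then $y$ and $v_i$ lie in different parts and have no common neighbor in $R_i$, because $R_i\subseteq R_j$. They are nonadjacent, because $N[v_i]\subseteq R_j$ and $y\notin R_j$. By saturation they have a common neighbor, which must lie in $P_i$. Thus each such $i$ gives an edge from $\{v_j,x_j\}$ to $P_i$. The sets $P_i$ with $i<j$ are disjoint subsets of $R_j$, and only $r_j+s_j\le4$ edges join $\{v_j,x_j\}$ to $R_j$. So there are at most four such $i$, proving the claim.

\medskip
Taking expectations in Claim~\ref{five}, we obtain $\sum_j\kappa_j\le40\sum_j\Pr(\mathcal E_j)\le200$.
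\end{proof}

We turn to the vertices of small degree.

\begin{lemma}\label{low}
Let $n\ge3$, let $G$ be a $K_3$-saturated subgraph of $K_k^n$, and let $d(v)\le2$. Then $v$ has exactly two neighbors, and they lie in different parts. If these are $a\in V_i$ and $b\in V_j$, then $V_i-a\subseteq N(b)$ and $V_j-b\subseteq N(a)$. In particular, $d(a),d(b)\ge n$.
\end{lemma}

\begin{proof}
If $N(v)$ were contained in one part $V_i$ with $v\notin V_i$, then a vertex of $V_i\setminus N(v)$ would have no common neighbor with $v$. This gives the first assertion. A vertex of $V_i-a$ has a common neighbor with $v$, which can only be $b$, and the same argument applies to $V_j-b$. Counting $v$ as well gives the bound on the degrees.
\end{proof}

\begin{lemma}\label{two}
Let $n\ge4$, and let $G$ be a $K_3$-saturated subgraph of $K_k^n$ with vertices $u$ and $v$ of degree $2$ in different parts. Then for some $i\in\{1,2\}$ we have $|E(G)|\ge|E(G_i)|$, with equality only if $G=G_i$.
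\end{lemma}

\begin{proof}
By Lemma~\ref{low}, $u$ and $v$ are nonadjacent, so they have a common neighbor $a$. Write $N(v)=\{a,b\}$ and $N(u)=\{a,c\}$, where possibly $b=c$, and let $S=\{a,b,c\}$. We may assume that $a\in V_1$ and $b\in V_2$. Lemma~\ref{low} gives $V_1-a\subseteq N(b)\cap N(c)$. Hence any two vertices of $S$ have a common neighbor, and $S$ is independent.

If $b\ne c$, then $u$ and $b$ are nonadjacent and have no common neighbor, so $u\in V_2$. Likewise $v$ and $c$ lie in the same part, which we may take to be $V_3$.

Whether or not $b=c$, we claim that
\begin{equation}\label{dom}
\text{every vertex outside $S$ is adjacent to $a$ or to both $b$ and $c$.}
\end{equation}
Indeed, let $w\notin S\cup N(a)$. By saturation, $w$ is adjacent to $b$ if it is outside the part of $v$, and to $c$ if it is outside the part of $u$. At least one of these conditions holds, which suffices when $b=c$. When $b\ne c$ both hold, since $a$ is adjacent to all of $V_2-b$ and $V_3-c$ by Lemma~\ref{low}.

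Let $Y=N(b)\cup N(c)$ and $X=V(G)\setminus(S\cup Y)$, so that $S,X,Y$ partition $V(G)$. By~\eqref{dom}, $X\subseteq N(a)$, and any two vertices of $Y$ have a common neighbor in $S$. Thus $X$ and $Y$ are independent, and every edge either joins $a$ to $X$ or has exactly one end in $Y$.

A vertex $z\in V_1-a$ lies in $Y$, so its neighbors lie in $X\cup\{b,c\}$. It therefore has no common neighbor with any vertex of $X$. Since $X\subseteq N(a)$ is disjoint from $V_1$, saturation gives $N(z)=X\cup\{b,c\}$. Consequently
\begin{equation}\label{edges}
|E(G)|=|X|+\sum_{y\in Y}d(y)=(n-1)\,|\{b,c\}|+n|X|+\sum_{y\in Y\setminus V_1}d(y).
\end{equation}
In the last expression, each vertex outside $V_1\cup S$ contributes $n$ if it is in $X$, and its degree if it is in $Y$. By Lemma~\ref{low}, every contribution is at least $2$.

First suppose that $b=c$. Then $V_2-b\subseteq X$, so~\eqref{edges} gives
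\[
|E(G)|\ge(n-1)+n(n-1)+2(k-2)n=|E(G_1)|.
\]
If equality holds, then $X=V_2-b$ and every vertex outside $V_1\cup V_2$ has degree $2$. Such a vertex is adjacent to $b$, and its other neighbor lies in $X\cup\{a\}$ but, by Lemma~\ref{low}, not in $V_2$. So its neighborhood is $\{a,b\}$, and $G=G_1$.

Now suppose that $b\ne c$. A vertex $y\in Y$ outside $V_1\cup V_2\cup V_3$ has at least two neighbors in $S$, by~\eqref{dom}. If $y$ is not adjacent to the third vertex of $S$, then it has a common neighbor with that vertex, necessarily outside $S$. Either way $d(y)\ge3$, so~\eqref{edges} gives
\[
|E(G)|\ge2(n-1)+2\cdot2(n-1)+3(k-3)n=|E(G_2)|.
\]
As $n>3$, equality forces $X=\emptyset$. Then every edge has exactly one end in $S$, so $G\subseteq G_2$ and hence $G=G_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be a $K_3$-saturated subgraph of $K_k^n$ of minimum size, and let $\ell$ be its number of vertices of degree $2$. There are no vertices of smaller degree, by Lemma~\ref{low}, so Lemmas~\ref{count} and~\ref{upper} give
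\[
3kn-\ell-200\le|E(G)|\le3kn-3n-6.
\]
Hence $\ell\ge3n-194>n$, and $G$ has vertices of degree $2$ in two different parts. Since $|E(G)|\le\min\{|E(G_1)|,|E(G_2)|\}$, Lemma~\ref{two} shows that $G$ is $G_1$ or $G_2$.
\end{proof}

Note that $|E(G_2)|-|E(G_1)|=n(k+1-n)-5$. In the range of Theorem~\ref{main}, the unique extremal graph is therefore $G_1$ when $k\ge n$ and $G_2$ when $k<n$. Apart from the condition $n\ge4$ in Lemma~\ref{two}, the size of $n$ was used only in the inequality $3n-194>n$.

\end{document}
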